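\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SCF}{\mathrm{SCF}_{p,\infty}}
\newcommand{\DCF}{\mathrm{DCF}_p}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
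\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}

\title[Interpretable groups and fields]{Interpretable groups and fields in separably closed and differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group interpretable in a separably closed field of infinite imperfection degree embeds definably in an algebraic group modulo an abelian kernel. In a differentially closed field of characteristic $p>0$, the same holds modulo a nilpotent kernel. We deduce that, in both theories, the infinite interpretable fields are the finite extensions of the ambient field and, for $p\geq 5$, the infinite interpretable simple groups are Chevalley groups over these extensions.
\end{abstract}

\maketitle

In \cite{Mes}, Messmer proved that an infinite field interpretable in a separably closed field $K$ is separably closed. When $K$ has finite imperfection degree, she showed that it is moreover definably isomorphic to a finite extension of $K$. Under the same assumption, every interpretable group is definably isomorphic to the group of $K$-points of an algebraic group, see \cite{Mes} and Bouscaren and Delon \cite{BD}. These works leave open the description of the groups and fields interpretable in $\SCF$, the theory of separably closed fields of infinite imperfection degree. The same problem arises for its expansion $\DCF$, the theory of differentially closed fields of characteristic $p>0$.

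The difficulty is that neither theory eliminates imaginaries \cite{Del,MW,Bar1}. Bartnick \cite{Bar2} recently proved that, in both of them, a connected type-definable group \emph{living in a power of the field} embeds definably in an algebraic group. This fails for interpretable groups: in $\SCF$, every definable morphism from $K/K^p$ to an algebraic group is trivial. As for fields, the stable fields conjecture has now been proved in positive characteristic \cite{CFTY}, but that does not relate an interpretable field to the ambient one.

The aim of this paper is to treat all interpretable groups and fields in these two theories. We prove that every interpretable group admits a definable morphism to an algebraic group whose kernel is abelian, of exponent a power of $p$, in $\SCF$ (Theorem~\ref{T:scf}) and nilpotent in $\DCF$ (Corollary~\ref{C:dcf}). We deduce that, in both theories, every infinite interpretable field is definably isomorphic to a finite extension of $K$ (Theorem~\ref{T:fields}). This removes the finiteness assumption from Messmer's theorem. For $p\geq5$, we also classify the interpretable simple groups (Theorem~\ref{T:simple}). In $\DCF$, this is a positive characteristic counterpart of Cassidy's theorem \cite{Cas}.

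We start from the method of Rideau \cite{Rid}, which abstracts arguments of Pillay \cite{Pil} and of \cite{BD}. One replaces a generic element by an infinite tuple on which the group law is definable in a simpler theory, and one applies the pro-definable group chunk theorem in that theory. In \cite{Rid}, the tuple determines the element. Here, it only enumerates the field elements definable from it, so the resulting morphism has a kernel. A morphism of this kind was used by Blossier and Martin-Pizarro \cite{BMP} for pairs of algebraically closed fields. Our main new step is the study of the groups on which the construction yields nothing. In $\SCF$, we show that they have non-trivial morphisms to K\"ahler differentials, and that this forces them to be commutative. No classification of imaginaries is needed.

Section~\ref{S:real} describes the field elements definable from independent imaginaries, and Section~\ref{S:chunk} turns this description into group morphisms. Section~\ref{S:anti} contains an abstract criterion for embedding groups modulo a nilpotent kernel, which applies to $\DCF$. Section~\ref{S:scf} deals with $\SCF$. Fields and simple groups are classified in Sections~\ref{S:fields} and~\ref{S:simple}.

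\section{Real elements}\label{S:real}

Let $T$ be a complete stable theory, in a countable language, of separably closed fields of characteristic $p>0$, possibly with more structure. Let $K$ be a universal domain. We work in $T^{\mathrm{eq}}$ and allow parameters, so \emph{definable} and \emph{interpretable} are synonyms. The letters $M$ and $N$ denote small elementary substructures, and $q$ denotes a power of $p$. Our main results assert the existence of definable maps with first order properties, so they pass from $K$ to every model of $T$.

A definable set is \emph{real} if it injects definably into some $K^n$. Finite unions and products of real sets are real. In particular, $H(K)$ is real for every algebraic group $H$ over $K$. The algebraic closure $\Kb$ is the union of the fields $K^{1/q}$, which we view as real sets through the Frobenius. A \emph{definable morphism to an algebraic group} $H$ over $\Kb$ is a definable group morphism to some $H(K^{1/q})$. Composing with a power of the Frobenius, we may always assume that $H$ is defined over $K$ and that $q=1$.

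For a small set $E$ of imaginaries, let $R(E):=K\cap\dcl(E)$. Subfields of this form are called \emph{closed}. The extension $K/R(E)$ is separable. Since finite sets of tuples from $K$ are coded in $K$, the field $K\cap\acl(E)$ is algebraic over $R(E)$.

\begin{definition}[Base]
A small subfield $C=K\cap\acl(C)$ is a \emph{base} if types over $C$ are stationary and, whenever two closed fields $A,B\supseteq C$ are independent over $C$, they are linearly disjoint over $C$ and their compositum $AB$ is closed.
\end{definition}

\emph{We assume throughout that every model is a base.} This is the hypothesis of \cite{Bar2}. Here is what we need to know about our two examples. We write $\partial$ for the derivation of $\DCF$, and we set $\partial=0$ in $\SCF$.

\begin{fact}[{\cite{Del,Woo,Sro}, see also \cite{Bar1,Bar2}}]\label{F:basic}
The theories $\SCF$ and $\DCF$ are stable, and their models are separably closed of infinite imperfection degree. Moreover:
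\begin{enumerate}
\item Every model is a base.
\item The closed fields are the small differential subfields $A$ such that $K/A$ is separable. Every isomorphism of differential fields between closed fields is elementary.
\item In $\DCF$, the field of constants is $K^p$, and a small differential subfield $A$ is closed if and only if its field of constants is $A^p$.
\item In $\SCF$, every small $C=K\cap\acl(C)$ is a base. Closed fields $A,B\supseteq C$ are independent over $C$ if and only if they are linearly disjoint over $C$ and $K/AB$ is separable.
\end{enumerate}
\end{fact}

\begin{remark}\label{R:diff}
Let $C$ be a base and $\Omega_{K/C}$ be the space of K\"ahler differentials. Recall that a tuple is $p$-independent over $C$ if and only if its differentials are linearly independent. In particular, $dx=0$ if and only if $x\in K^pC$. If $A\supseteq C$ is closed then, by separability, $K\otimes_A\Omega_{A/C}$ embeds in $\Omega_{K/C}$. We denote its image by $KdA$.

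If $A,B\supseteq C$ are closed and linearly disjoint over $C$, then $K/AB$ is separable if and only if $KdA\cap KdB=0$. Indeed, a $p$-basis of $C$, together with $p$-bases of $A$ and $B$ over $C$, is a $p$-basis of $AB$, and both conditions say that it remains $p$-independent in $K$. In particular, $KdA\cap KdB=0$ whenever $A$ and $B$ are independent over $C$.
\end{remark}

We say that $N$ is \emph{rich over} $E\subseteq\dcl(N)$ if it is $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>|E|+\aleph_0$. A subspace of $N^n$ which is stable under $\Aut(N/E)$ then has a basis in $R(E)^n$, namely its reduced echelon basis. The same holds with $K$ in place of $N$.

\begin{lemma}\label{L:real}
Let $e$ and $f$ be small tuples of imaginaries, independent over a base $C$. Then $R(C,e,f)=R(C,e)R(C,f)$.
\end{lemma}

\begin{proof}
Let $B:=R(C,e)$, and let $N$ be rich over $C,f$ and independent from $e$ over $C$. We first show that
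\begin{equation}\label{E:descent}
R(C,e,f)\cap BN\subseteq B\,R(C,f).
\end{equation}
Let $x$ be in the left hand side. There are $b_1,\ldots,b_n\in B$, linearly independent over $C$ and hence over $N$, such that $xb_1,\ldots,xb_n,b_1,\ldots,b_n$ are linearly dependent over $N$. By stationarity, every element of $\Aut(N/C,f)$ extends to an automorphism of $K$ fixing $e$, hence fixing $x$ and $B$. So the space of these linear relations has a basis over $R(C,f)$. If $x\sum u_ib_i=\sum v_ib_i$ is a non-trivial relation over $R(C,f)$, then $\sum u_ib_i\neq0$, and \eqref{E:descent} follows.

If $e$ is a tuple from $K$, then $R(C,e,f)\subseteq BN$, because $BN$ is closed. By \eqref{E:descent} and symmetry, the lemma therefore holds as soon as one of the two tuples is from $K$. Applying this case to $e$ and $N$, we obtain $R(C,e,f)\subseteq R(N,e)=BN$ in general, and we conclude by \eqref{E:descent} again.
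\end{proof}

\begin{lemma}\label{L:ld}
Assume that $R(M,e)=M$. Let $N$ be rich over $M,e$ and let $a$ be independent from $N$ over $M,e$. Then $R(M,a)$ and $N$ are linearly disjoint over $M$.
\end{lemma}

\begin{proof}
Let $u$ be a finite tuple from $R(M,a)$. The type $\tp(u/N)$ is invariant under $\Aut(N/\acl(M,e))$, hence so is the space of $N$-linear relations satisfied by $u$. This space thus has a basis over $K\cap\acl(M,e)$. That field is algebraic over $M$, so it is equal to $M$.
\end{proof}

\section{Group chunks}\label{S:chunk}

All our type-definable groups are subgroups of definable groups, and maps on them are called definable when they are relatively definable. We use the following properties of stable groups, see \cite{Poi,Wag}. An intersection of uniformly relatively definable subgroups is a finite subintersection. Any intersection of type-definable subgroups is a small subintersection, so it is type-definable. A connected group has a unique generic type, and each of its elements is a product of two generics. Finally, let $\rho$ be a definable map on the generic type such that $\rho(gh)=\rho(g)\rho(h)$ for independent generics. Then $\rho$ extends to a definable morphism, namely $x\mapsto\rho(xg)\rho(g)^{-1}$ with $g$ generic over $x$.

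Let us recall the group chunk theorem in infinitely many variables, for algebraically closed fields. It goes back to Weil \cite{Wei} and Hrushovski \cite{Hru}.

\begin{fact}[{\cite[Propositions 3.4 and 3.15]{HR}}]\label{F:chunk}
Work in $\mathrm{ACF}_p$. Let $\mathfrak{r}$ be a complete type, in a small tuple of variables, over an algebraically closed field $k$. Let $m$, $m_1$ and $m_2$ be pro-$k$-definable maps such that, for independent realizations $x,y,z$ of $\mathfrak{r}$:
\begin{enumerate}
\item $m(x,y)$ realizes $\mathfrak{r}$ and is independent from $x$;
\item $m_1(x,m(x,y))=y$ and $m_2(m(x,y),y)=x$;
\item $m(x,m(y,z))=m(m(x,y),z)$.
\end{enumerate}
Then there are a projective system $(H_i)_i$ of algebraic groups over $k$ and an injective pro-$k$-definable map $l:\mathfrak{r}\to\varprojlim H_i$ such that $l(m(x,y))=l(x)l(y)$ for independent $x$ and $y$.
\end{fact}

\begin{proposition}\label{P:chunk}
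Let $G$ be a connected group, type-definable over $M$. There is a small family $(\rho_i)_i$ of $M$-definable morphisms from $G$ to algebraic groups such that $R(M,g)\subseteq\dcl(M,(\rho_i(g))_i)$ for every $g\in G$ generic over $M$.
\end{proposition}

\begin{proof}
Let $f$ be a pro-$M$-definable map on the generic type such that $f(g)$ enumerates $R(M,g)$. The extension $R(M,g)/M$ is regular, so the $\mathrm{ACF}_p$-type $\mathfrak{r}$ of $f(g)$ over $\Mb$ does not depend on $g$.

Let $g$ and $h$ be independent generics. Any two of $g$, $h$ and $gh$ are independent generics and define the third. By Lemma~\ref{L:real}, any two of $R(M,g)$, $R(M,h)$ and $R(M,gh)$ generate the field $R(M,g,h)$. They are also linearly disjoint over $M$. So each of $f(g)$, $f(h)$ and $f(gh)$ is given by rational functions of the other two, and any two of them are independent realizations of $\mathfrak{r}$. These rational functions satisfy the hypotheses of Fact~\ref{F:chunk}, the third one by associativity in $G$.

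Let $l=(l_i)_i$ be the resulting map. Each $l_i\circ f$ is an $M$-definable map from the generic type to some $H_i(K^{1/q})$, and it is multiplicative on independent generics. It extends to a morphism $\rho_i$. Since $l$ is injective, $f(g)$ is definable over $M$ and the $\rho_i(g)$.
\end{proof}

\begin{definition}[Anti-algebraic group]
A type-definable group is \emph{anti-algebraic} if all its definable morphisms to algebraic groups are trivial.
\end{definition}

For connected groups, the second part of the next statement is in \cite{Bar2}.

\begin{corollary}\label{C:chunk}\leavevmode
\begin{enumerate}
\item Let $A$ be anti-algebraic and type-definable over $M$. Then $A$ is connected, and $R(M,g)=M$ for $g\in A$ generic over $M$.
\item Every real definable group $G$ embeds definably in an algebraic group.
\end{enumerate}
\end{corollary}

\begin{proof}
Finite groups are algebraic, so $A$ is connected, and (i) follows from Proposition~\ref{P:chunk}.

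For (ii), we may assume that $G\subseteq K^n$ is $M$-definable. Apply Proposition~\ref{P:chunk} to $G^0$. If $x$ is killed by every $\rho_i$ and $g$ is generic over $M,x$, then $g$ and $gx$ have the same type over $M,(\rho_i(g))_i$. As $g$ is definable over this set, $x=1$. By compactness, a finite product of the $\rho_i$ is injective. By compactness again, it extends to a definable embedding $G_1\to H(K)$, where $G_1$ is a definable normal subgroup of some finite index $s$. A choice of coset representatives embeds $G$ definably in $G_1^s\rtimes\mathrm{Sym}(s)$, hence in the algebraic group $H^s\rtimes\mathrm{Sym}(s)$.
\end{proof}

\section{Anti-algebraic subgroups}\label{S:anti}

We now isolate the part of a definable group which repeated use of Proposition~\ref{P:chunk} cannot reach. A \emph{real series} in a definable group $G$ is a chain $G=G_0\geq\cdots\geq G_r$ of definable normal subgroups of $G$ such that every $G_i/G_{i+1}$ is real.

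\begin{proposition}\label{P:series}
Every definable group $G$ has an anti-algebraic normal subgroup $A$ such that every definable set containing $A$ contains the last term of a real series.
\end{proposition}

\begin{proof}
Let $\cN$ be the set of last terms of real series. It is closed under finite intersections, since a real series $(G_i)_{i\leq r}$ can be continued by the traces on $G_r$ of any other one. Let $A:=\bigcap\cN$. This is a small subintersection so, by compactness, every definable set containing $A$ contains a member of $\cN$.

Let $\rho:A\to H(K)$ be a definable morphism. By compactness, it extends to a definable morphism on some $B\in\cN$. Let $B'$ be the intersection of the $G$-conjugates of the kernel of this extension. It is a finite subintersection, so $B'$ is definable and $B/B'$ embeds definably in a power of $H(K)$. Hence $B'\in\cN$, so $A\leq B'$ and $\rho$ is trivial.
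\end{proof}

\begin{proposition}\label{P:nilp}
Assume that, in $T$:
\begin{enumerate}
\item every model is a base;
\item closed fields which contain a model $M$ and are linearly disjoint over $M$ are independent over $M$.
\end{enumerate}
Then every interpretable group $G$ admits a definable morphism to an algebraic group with nilpotent kernel.
\end{proposition}

\begin{proof}
Let $A$ be given by Proposition~\ref{P:series}, and let $g\in A$ be generic over a model $M$ over which $A$ is defined. Pick a tuple $a$ from $K$ with $g\in\dcl(a)$, and $N$ rich over $M,g$ and independent from $a$ over $M,g$. By Corollary~\ref{C:chunk}(i), Lemma~\ref{L:ld} and Hypothesis~(ii), $a$ is independent from $N$ over $M$. Thus $g\in\dcl(M)$, and the connected group $A$ is trivial.

So there is a real series with $G_r=1$. Let $Z$ be the kernel of the action of $G$ by conjugation on the disjoint union of the $G_i/G_{i+1}$. We have $[Z,G_i]\leq G_{i+1}$, so $Z$ is nilpotent. Moreover, $Z$ is the stabilizer of finitely many points, so it is definable and $G/Z$ is real. We conclude by Corollary~\ref{C:chunk}(ii).
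\end{proof}

\begin{corollary}\label{C:dcf}
Every group interpretable in $K\models\DCF$ admits a definable morphism to an algebraic group with nilpotent kernel.
\end{corollary}

\begin{proof}
Let us check Hypothesis~(ii). Let $A,B\supseteq M$ be closed and linearly disjoint over $M$, and let $A'$ be an $M$-conjugate of $A$ independent from $B$ over $M$. The isomorphism $A\to A'$ extends to an isomorphism of differential fields $AB\to A'B$ over $B$. The field $A'B$ is closed, hence so is $AB$, by Fact~\ref{F:basic}(iii). By Fact~\ref{F:basic}(ii), the isomorphism is elementary, so $A$ is independent from $B$ over $M$.
\end{proof}

\section{Separably closed fields}\label{S:scf}

In this section, $T=\SCF$. Hypothesis~(ii) of Proposition~\ref{P:nilp} now fails, but Remark~\ref{R:diff} shows that its failure is measured by differentials. We will use them as a substitute for definable functions to $K$.

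Let $\Omega_K:=\Omega_{K/\mathbb{F}_p}$. For each $n$, the relation $\sum_{i\leq n}x_i\,dy_i=0$ in $\Omega_K$ is $\emptyset$-definable. To test it, one chooses a maximal $p$-independent subtuple $z$ of $y$, writes each $y_i$ as a polynomial in $z$ over $K^p$ of degree less than $p$ in each variable, and differentiates. So the elements and the finite dimensional subspaces of $\Omega_K/Kdm$ are imaginaries, for every finite tuple $m$.

Fix a model $M$. An element or a subspace of $\Omega_{K/M}=\Omega_K/KdM$ is \emph{$e$-invariant} if it is fixed (as a set, for a subspace) by $\Aut(K/M,e)$.

\begin{definition}[$S(e)$]
For a small tuple $e$ of imaginaries, $S(e)$ is the sum of the finite dimensional $e$-invariant subspaces of $\Omega_{K/M}$.
\end{definition}

\begin{lemma}\label{L:inv}\leavevmode
\begin{enumerate}
\item If $A\supseteq M$ is closed, every finite dimensional $A$-invariant subspace is spanned by elements of $\Omega_{A/M}$. In particular, $S(A)=KdA$.
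\item Let $N$ be rich over $M,e$. An element of $\Omega_{N/M}$ fixed by $\Aut(N/M,e)$ is $e$-invariant. So is the $K$-span of a finite dimensional subspace of $\Omega_{N/M}$ stable under this group.
\item Every $e$-invariant element, or finite dimensional subspace, is the image of one of $\Omega_K/Kdm$ which is definable over $M,e$, for some finite tuple $m$ from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V$ be such a subspace. The base $C:=K\cap\acl(A)$ is separably algebraic over $A$, so $KdC=KdA$. Pick a closed field $B\supseteq C$ with $V\subseteq KdB$, and a $C$-conjugate $B'$ of $B$ independent from $B$ over $C$. Then $V\subseteq KdB\cap KdB'$, and this space is $KdC$ by Remark~\ref{R:diff}. So $V\subseteq K\otimes_A\Omega_{A/M}$. In a basis of $\Omega_{A/M}$, the reduced echelon basis of $V$ has coefficients in $A$.

(ii) The element, or a basis of the subspace, can be written using a finite tuple $a$ from $N$. For every $\sigma\in\Aut(K/M,e)$, there is $\tau\in\Aut(N/M,e)$ such that $(a,\sigma a)$ and $(a,\tau a)$ have the same type over $M$. Since $\tau$ fixes our object, so does $\sigma$.

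(iii) Lift the subspace to a finite dimensional $V\subseteq\Omega_K$. Each conjugate of $V$ over $M,e$ is contained in $V+Kdm$ for some finite $m$ from $M$. By compactness, one $m$ works for all of them, and then $V+Kdm$ is definable over $M,e$. The proof for elements is the same.
\end{proof}

\begin{lemma}\label{L:sum}
Let $e$ and $f$ be independent over $M$. Then $S(e,f)=S(e)\oplus S(f)$. If moreover $R(M,e)=R(M,f)=M$, then the two components of an $(e,f)$-invariant form are respectively $e$-invariant and $f$-invariant.
\end{lemma}

\begin{proof}
Choose $N_1$ rich over $M,e$ and $N_2$ rich over $M,f$, independent over $M$. By Lemma~\ref{L:inv}(i), we have $S(e)\subseteq KdN_1$ and $S(f)\subseteq KdN_2$, so the sum is direct. Let $V$ be finite dimensional and $(e,f)$-invariant. Since $N_1N_2$ is closed, $V\subseteq KdN_1\oplus KdN_2$. Let $W_i$ be the smallest $N_i$-subspace of $\Omega_{N_i/M}$ whose $K$-span contains the $i$-th projection of $V$. It is finite dimensional. Every element of $\Aut(N_1/M,e)$ extends to an automorphism of $K$ fixing $N_2$. This extension preserves $V$, hence $W_1$. By Lemma~\ref{L:inv}(ii), $KW_1\subseteq S(e)$. Likewise, $KW_2\subseteq S(f)$, so $V\subseteq S(e)\oplus S(f)$.

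Now let $\omega$ be $(e,f)$-invariant. Its component $\omega_1\in S(e)$ is $(e,f)$-invariant too. So the coordinates of $\omega_1$ in a basis of $\Omega_{N_1/M}$ lie in $R(N_1,f)$, which is $N_1$ by Lemma~\ref{L:real}. Thus $\omega_1\in\Omega_{N_1/M}$. As above, it is fixed by $\Aut(N_1/M,e)$, so it is $e$-invariant. The other component is treated symmetrically.
\end{proof}

\begin{lemma}\label{L:nonzero}
If $R(M,e)=M$ and $e\notin\dcl(M)$, then $S(e)\neq0$.
\end{lemma}

\begin{proof}
Pick a tuple $a$ from $K$ with $e\in\dcl(a)$, and $N$ rich over $M,e$ and independent from $a$ over $M,e$. The fields $A:=R(M,a)$ and $N$ are not independent over $M$, since both define $e$. By Lemma~\ref{L:ld}, they are linearly disjoint over $M$. By Fact~\ref{F:basic}(iv) and Remark~\ref{R:diff}, there is therefore a finite tuple $u$ from $A$ such that $U:=Kdu\cap KdN\neq0$.

Let $W$ be the smallest $N$-subspace of $\Omega_{N/M}$ with $U\subseteq KW$. It is finite dimensional. Every element of $\Aut(N/\acl(M,e))$ extends to an automorphism of $K$ fixing $u$, so it preserves $W$. By Lemma~\ref{L:inv}(ii), $KW$ is $\acl(M,e)$-invariant. By Lemma~\ref{L:inv}(iii), it has finitely many conjugates over $M,e$. Their sum is finite dimensional, non-zero and $e$-invariant.
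\end{proof}

\begin{proposition}\label{P:form}
Let $B$ be a non-trivial anti-algebraic group. There are a model $M$, containing any given parameters, a finite tuple $m$ from $M$, and an $M$-definable morphism $\chi:B\to\Omega_K/Kdm$ whose projection to $\Omega_{K/M}$ is not zero.
\end{proposition}

\begin{proof}
Let $B$ be defined over $M$, and let $g$ and $h$ be independent generics. By Corollary~\ref{C:chunk}(i) and Lemma~\ref{L:nonzero}, $S(h)\neq0$. By Lemma~\ref{L:sum},
\[S(g)\oplus S(h)=S(g)\oplus S(gh)=S(h)\oplus S(gh).\]
Let $N\supseteq M$ be a model with $h\in\dcl(N)$, independent from $g$ over $M$. By Lemma~\ref{L:inv}(i), $S(h)$ contains a non-zero $\eta\in\Omega_{N/M}$. There is a unique $\alpha\in S(g)$ such that $\alpha+\eta\in S(gh)$, and $\alpha\neq0$. By uniqueness, $\alpha$ is fixed by $\Aut(K/N,g)$. Its image in $\Omega_{K/N}$ is not zero, because $S(g)\cap S(N)=0$. Replacing $M$ by $N$, we may thus assume that there is a non-zero $g$-invariant form.

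Any $g$-invariant form determines, by conjugation, a map from the generics of $B$ to $\Omega_{K/M}$. We write $\alpha(g)$ for the one just found. By Lemma~\ref{L:sum}, there are two more such maps $\beta$ and $\gamma$ with $\alpha(gh)=\beta(g)+\gamma(h)$ for all independent generics $g,h$. If $g,h,k$ are independent generics, computing $\alpha(ghk)$ in two ways gives
\[\beta(gh)-\beta(g)=\gamma(hk)-\gamma(k).\]
This form is $(g,h)$-invariant and lies in $S(h,k)$. Since $S(g)\cap S(h,k)=0$, its component in $S(g)$ vanishes. By Lemma~\ref{L:sum}, it is an $h$-invariant form $\chi(h)$. We have
\[\chi(hk)=\beta(ghk)-\beta(gh)+\beta(gh)-\beta(g)=\chi(k)+\chi(h).\]
If $\chi$ were zero, $\beta(g)=\beta(gh)$ would lie in $S(g)\cap S(gh)=0$. Similarly $\gamma$ would be zero, hence so would $\alpha$. So $\chi\neq0$.

By Lemma~\ref{L:inv}(iii), $\chi$ lifts to an $M$-definable map from the generic type to some $\Omega_K/Kdm$. After enlarging $m$, the lift is additive on one, hence on every, pair of independent generics. It then extends to a definable morphism on $B$.
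\end{proof}

The following may be compared with Rosenlicht's theorem \cite{Ros} that a connected algebraic group without non-trivial linear quotients is commutative.

\begin{proposition}\label{P:abelian}
Every anti-algebraic group $A$ is abelian, of exponent a power of $p$.
\end{proposition}

\begin{proof}
We write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Let $B$ be the smallest type-definable subgroup of $A$ containing all commutators. It is normal. Assume that $B\neq1$.

\begin{claim}
There are a model $M$, over which $A$ and $B$ are defined, and a non-trivial $M$-definable morphism $\chi$ on $B$ which kills $[g,h]$ whenever $g,h\in A$ are independent generics over $M$.
\end{claim}

\begin{proof}
If $B$ is not anti-algebraic, let $\chi:B\to H(K)$ be any non-trivial definable morphism, and let everything be defined over $M$. By Corollary~\ref{C:chunk}(i) and Lemma~\ref{L:real}, $R(M,g,h)=M$. So $\chi([g,h])$ is a constant $c\in H(M)$. If $g,h,k$ are independent generics, each of the three commutators in the identity
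\[[g,hk]=[g,k]\,[g^k,h^k]\]
is a commutator of independent generics. Hence $c=c^2$ and $c=1$.

If $B$ is anti-algebraic, let $M$, $m$ and $\chi$ be given by Proposition~\ref{P:form}. By Lemma~\ref{L:sum}, the image of $\chi([g,h])$ in $\Omega_{K/M}$ can be written $\beta(g)+\gamma(h)$, where $\beta(g)$ is $g$-invariant and $\gamma(h)$ is $h$-invariant. We have
\[[g,h]=[hg,h]=[g,gh].\]
The first equality gives $\beta(g)=\beta(hg)\in S(g)\cap S(hg)=0$. The second one gives $\gamma(h)=0$ in the same way. So $\chi([g,h])=0$ once $m$ is enlarged inside $M$, and this does not make $\chi$ trivial.
\end{proof}

The intersection $B'$ of the $A$-conjugates of $\ker\chi$ is a finite subintersection. Enlarge $M$ so that it defines the finitely many conjugating elements. Conjugation by these elements preserves the pairs of independent generics, so $[g,h]\in B'$ for every such pair. Thus the centralizer modulo $B'$ of a generic $g$ contains all the generics over $M,g$, and is equal to $A$. As the generics generate $A$, the group $A/B'$ is abelian. Since $B'\leq\ker\chi<B$, this contradicts the choice of $B$. So $A$ is abelian.

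Let us write $A$ additively, and let $D:=\bigcap_np^nA$. By compactness, a definable morphism from $D$ to an algebraic group extends to some $p^nA$. This group is a quotient of $A$, so the morphism is trivial, and $D$ is anti-algebraic. By saturation, $D$ is $p$-divisible, so it has no non-zero morphism to a $K$-vector space. By Proposition~\ref{P:form}, $D=0$. By compactness, $p^nA=0$ for some $n$.
\end{proof}

It remains to see that a real series can be shortened to a single step.

\begin{lemma}\label{L:fibre}
Let $\varphi:X\to Y$ be a definable map. If $Y$ and all the fibers of $\varphi$ are real, then so is $X$.
\end{lemma}

\begin{proof}
We may assume that $Y\subseteq K^n$ and that $\varphi$ is $M$-definable. Let $e\in X$ and $C:=K\cap\acl(M,e)$. This is a base containing $\varphi(e)$, and $R(C,e)=C$. Let $N\supseteq C$ be a model independent from $e$ over $C$. The fiber through $e$ is $N$-definable and real, so it has an $N$-definable injection into a power of $K$. Hence $e$ is definable over $R(N,e)$, which is $N$ by Lemma~\ref{L:real}. By independence and stationarity, $e\in\dcl(C)$.

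Let $c$ be a finite tuple from $C$ with $e\in\dcl(c)$. The finite set of conjugates of $c$ over $M,e$ has a code in $K$, which is interdefinable with $e$ over $M$. By compactness, $X$ is a finite union of real sets.
\end{proof}

\begin{theorem}\label{T:scf}
Let $G$ be a group interpretable in $K\models\SCF$. There are an algebraic group $H$ over $K$ and a definable morphism $G\to H(K)$ whose kernel is abelian, of exponent a power of $p$.
\end{theorem}

\begin{proof}
Let $A$ be given by Proposition~\ref{P:series}. By Proposition~\ref{P:abelian} and compactness, $A$ is contained in a definable set whose elements commute and satisfy $x^q=1$, for some $q$. This set contains the last term $G_r$ of a real series. By Lemma~\ref{L:fibre} and induction, $G/G_r$ is real, so Corollary~\ref{C:chunk}(ii) applies to it.
\end{proof}

\begin{remark}
The kernel cannot be required to be finite, or central. If $x,y$ are $p$-independent over $M$, then $M(x)$ and $M(x+y^p)$ are closed and their intersection is $M$. So $R(M,x+K^p)=M$, and it follows that $K/K^p$ is anti-algebraic. It is therefore contained in the kernel whenever it is a subgroup of $G$, for instance in the centerless group $(K/K^p)\rtimes(K^p)^\times$.
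\end{remark}

\section{Fields}\label{S:fields}

From now on, $T$ is either $\SCF$ or $\DCF$. The results above will embed an interpretable field in $\Kb$, so our first task is to determine the definable subfields of $\Kb$. We begin with multiplicative and additive subgroups.

\begin{lemma}\label{L:torus}
A Zariski dense definable subgroup $W$ of $\mathbb{G}_m^r(K)$ contains $\mathbb{G}_m^r(K^q)$ for some $q$.
\end{lemma}

\begin{proof}
Let $W$ be $M$-definable and $K_\infty:=\bigcap_qK^q$. For every $q$, the group of $q$-th powers of $W$ is Zariski dense. By compactness, $W$ contains a tuple $x$ from $K_\infty$ which is algebraically independent over $M$. For any such tuple, $M(x^{1/p^\infty})$ is a differential subfield with the same $p$-basis as $M$, so it is closed. By Fact~\ref{F:basic}(ii), all such tuples have the same type over $M$, so they all lie in $W$. They generate $\mathbb{G}_m^r(K_\infty)$, and we conclude by compactness.
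\end{proof}

Given $M$, let $\cD$ be the ring $M[\partial]$ of linear differential operators in $\DCF$, and the field $M$ in $\SCF$. In the second case, only the exponent $i=0$ is allowed in the expressions $\partial^i$ below. The ring $\cD$ is a left and right principal ideal domain. It acts $K^p$-linearly on $K$, and the kernel of a non-zero operator has finite dimension over $K^p$. Note also that an $M$-definable subset of $K$ is contained in $K^pM$ if and only if its $K^p$-span is finite dimensional. One direction is compactness, and the other holds because the span then has a basis in $M$.

We call $x\in K^r$ \emph{free} if the $\partial^ix_k$ are $p$-independent over $M$. They then generate a purely transcendental extension of $M$, which is closed. So all free $r$-tuples have the same type over $M$. By Remark~\ref{R:diff}, if $x$ is free and independent from $y$ over $M$, then $x+y$ is free. Hence, if there is a free $r$-tuple, the free $r$-tuples generate $K^r$.

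\begin{lemma}\label{L:additive}
Let $W\leq K^s$ be an $M$-definable additive subgroup which is not contained in $(K^pM)^s$. There is a non-zero $P\in\cD^s$ such that $P(K)\subseteq W+(K^pM)^s$.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the left $\cD$-module of maps $K^s\to K$ generated by the coordinate functions $y_1,\ldots,y_s$. Let $\cT$ be the submodule of those $\ell$ such that $\ell(W)\subseteq K^pM$. If $Q\in\cD$ is not zero and $Q\ell(W)$ spans a finite dimensional $K^p$-space, then so does $\ell(W)$. So $\mathcal{L}/\cT$ is torsion-free, hence free of some rank $r\geq1$. Let $x=(x_1,\ldots,x_r)$ lift a basis.

\begin{claim}
There is $w\in W$ such that $x(w)$ is free.
\end{claim}

\begin{proof}
Let $\ell_1,\ldots,\ell_n\in\mathcal{L}$ be linearly independent over $M$ modulo $\cT$. By compactness, it suffices to find $w\in W$ such that the space
\[\Rel(w):=\Big\{c\in K^n:\sum c_i\,d\ell_i(w)=0\text{ in }\Omega_{K/M}\Big\}\]
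is zero. If $v$ and $w$ are independent over $M$, Remark~\ref{R:diff} gives $\Rel(v+w)=\Rel(v)\cap\Rel(w)$. Choose $w\in W$ with $\Rel(w)$ of minimal dimension. Then $\Rel(w')\subseteq\Rel(v)$ whenever $w'$ is an $M$-conjugate of $w$ and $v\in W$ is independent from $w'$.

Given two conjugates of $w$, there is a third one independent from both, so $\Rel$ is constant on the conjugates of $w$. It follows that $\Rel(w)$ has a basis in $M^n$, and that it is contained in $\Rel(v)$ for every $v\in W$. If $c\in\Rel(w)\cap M^n$, we thus have $\sum c_i\ell_i\in\cT$, so $c=0$.
\end{proof}

The $M$-definable group $x(W)$ therefore contains all free $r$-tuples, and is equal to $K^r$. Write $y_j\equiv\sum_kP_{jk}x_k$ modulo $\cT$. Since the $y_j$ generate $\mathcal{L}$, the tuple $P:=(P_{j1})_j$ is not zero. For $t\in K$, pick $w\in W$ with $x(w)=(t,0,\ldots,0)$. Then $P(t)-w\in(K^pM)^s$.
\end{proof}

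The claim, applied to $W=K$, also shows that free elements exist.

\begin{lemma}\label{L:linear}
Every $M$-definable $K^p$-linear map $\varphi:K\to K$ belongs to $\cD$.
\end{lemma}

\begin{proof}
There is a rational function $f$ over $M$ such that $\varphi(x)=f((\partial^ix)_i)$ for every free $x$. If $x$ and $y$ are free and independent, and $\lambda\in M^p$ is not zero, then $(x,y)$, $x+y$ and $\lambda x$ are free. So $f(X+Y)=f(X)+f(Y)$ and $f(\lambda X)=\lambda f(X)$. The first identity makes $f$ an additive polynomial, and the second one makes it linear. Thus $\varphi$ agrees with an element of $\cD$ on the free elements, which generate $K$.
\end{proof}

\begin{proposition}\label{P:subfield}
Every infinite definable subfield $F$ of $K^{1/q}$ is a finite extension of $K^{p^n}$, for some $n\in\mathbb{Z}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:torus}, applied to the multiplicative group of $F^q$, the field $F$ contains some $K^{p^n}$. So $\Kb$ is purely inseparable over $F$, and $F(c)$ is definable for every finite tuple $c$ from $\Kb$. Let $n$ be the least integer such that $K^{p^n}\subseteq F(c)$ for some finite $c$. It exists because $K^{1/pq}$ is infinite over $K^{1/q}$. Applying a power of the Frobenius, we may assume that $n=0$. Let $E:=F(c)\supseteq K$.

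\begin{claim}
The extension $E/K$ is finite.
\end{claim}

\begin{proof}
Assume not, and let $E$ be $M$-definable. By compactness, $E\not\subseteq K\Mb$. So there is $b\in E$ such that $b\notin K\Mb$ and $b^p\in K\Mb$. Let $M'$ be a finite extension of $M$ with $b^p\in KM'$. A basis of $M'$ over $M$ identifies $KM'$ with $K^s$, and $W:=E^p\cap KM'$ with an $M$-definable subgroup of $K^s$. Since $b^p\notin K^p\Mb$, Lemma~\ref{L:additive} applies to $W$. We obtain a non-zero operator $P=\sum a_i\partial^i$, with coefficients in $\Mb$, which maps $K$ into the field $E^p\Mb$.

Choose such an operator $P$, monic and of minimal order. For $u\in M$, the operator $x\mapsto P(ux)-uP(x)$ has lower order and also maps $K$ into $E^p\Mb$, so it is zero. Thus $P(u)=uP(1)$ for all $u\in M$, hence for all $u\in K$. It follows that $P=1$, that is, $K\subseteq E^p\Mb$. By compactness, $K\subseteq E^p(c')$ for some finite $c'$. Then $K^{1/p}\subseteq F(c,c'^{1/p})$, which contradicts the minimality of $n$.
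\end{proof}

The field $L:=FK\subseteq E$ is thus finite over both $F$ and $K$, and we have to show that $L=F$. Otherwise, $L=F'(t)$ has degree $p$ over some intermediate field $F'\supseteq F$. The $F'$-derivation $\delta:=d/dt$ of $L$ is definable and satisfies $\delta^p=0$. It does not vanish on $K$, since it vanishes on $F$.

Let $(e_j)_j$ be a basis of $L$ over $K$. By Lemma~\ref{L:linear}, applied to each coordinate, the restriction of $\delta$ to $K$ is an operator $\sum_{i\leq r}a_i\partial^i$, with $a_i\in L$ and $a_r\neq0$. As $\delta(1)=0$, we have $r\geq1$. In $\SCF$, this is already absurd. In $\DCF$, the Leibniz rule gives, for $y_j\in K$,
\[\delta\Big(\sum y_je_j\Big)=a_r\sum(\partial^ry_j)e_j+\text{terms of lower order}.\]
So $\delta$ is a matrix differential operator of order $r$ whose leading coefficient, the matrix of multiplication by $a_r$, is invertible. Then $\delta^p$ has order $rp$ and an invertible leading coefficient, which contradicts $\delta^p=0$.
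\end{proof}

\begin{theorem}\label{T:fields}
Let $K$ be a model of $\SCF$ or of $\DCF$. Every infinite field $F$ interpretable in $K$ is definably isomorphic to a finite extension of $K$.
\end{theorem}

\begin{proof}
The group $\mathrm{PGL}_2(F)$ has no non-trivial nilpotent normal subgroup. By Theorem~\ref{T:scf} or Corollary~\ref{C:dcf}, it embeds definably in an algebraic group. So does its subgroup $G:=F\rtimes F^\times$, and we can now argue as Poizat does in algebraically closed fields \cite{Poi}.

The additive and multiplicative groups of an infinite stable field are connected, so the Zariski closure $H$ of $G$ is connected. It is also solvable. By \cite{Ros}, the quotient of $H$ by its center is linear. As $G$ is centerless, the Lie--Kolchin theorem yields a definable embedding $\rho$ of $G$ into the upper triangular matrices over some $K^{1/q}$. The image of $F=[G,G]$ is unipotent.

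Choose $i<j$, with $j-i$ minimal, such that the coefficient $\chi:=\rho_{ij}$ does not vanish on $F$. By minimality, $\chi$ is additive on $F$, and $\chi(tx)=\alpha(t)\chi(x)$ for $x\in F$ and $t\in F^\times$, where $\alpha$ is the character $\rho_{ii}/\rho_{jj}$ of $F^\times$. If $\chi(x_0)\neq0$, the map $t\mapsto\chi(tx_0)/\chi(x_0)$ is additive and extends $\alpha$. It is thus a definable field embedding of $F$ into $K^{1/q}$. We conclude by Proposition~\ref{P:subfield}, after applying a power of the Frobenius.
\end{proof}

\section{Simple groups}\label{S:simple}

A definable group is \emph{definably simple} if it is not abelian and has no proper non-trivial definable normal subgroup. We need the following classical properties of Chevalley groups, which are the reason for our restriction on $p$.

\begin{fact}[{\cite{Ste}, \cite[Section 1]{Pin}}]\label{F:lie}
Let $\tH$ be a split, simply connected, almost simple algebraic group in characteristic $p\geq5$. Its Lie algebra $\fh$ is perfect. The quotient $V$ of $\fh$ by its center is an absolutely irreducible representation of $\tH$, and the image of $\tH$ in $\GL(V)$ is the adjoint group.
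\end{fact}

The way we attach a field to a Zariski dense subgroup below is borrowed from the theory of strong approximation, see \cite{Pin}.

\begin{theorem}\label{T:simple}
Let $p\geq5$ and let $K$ be a model of $\SCF$ or of $\DCF$. Every infinite definably simple group $G$ interpretable in $K$ is definably isomorphic to the quotient of $\tH(L)$ by its center, where $L$ is a finite extension of $K$ and $\tH$ is a split, simply connected, almost simple algebraic group.
\end{theorem}

\begin{proof}
The group $G$ is centerless, so it is not nilpotent. By Theorem~\ref{T:scf} or Corollary~\ref{C:dcf}, it embeds definably in an algebraic group $H$ over $\Kb$. Choose $H$ of minimal dimension, with $G$ Zariski dense. A proper closed normal subgroup of $H$ meets $G$ trivially, so it is finite by minimality. It follows that $H$ is connected and almost simple. We may assume that $H$ is adjoint, that it is defined over $\mathbb{F}_p$ and, using the Frobenius, that $G\leq H(K)$. Let $\pi:\tH\to H$ be the simply connected cover, and let us view $H$ inside $\GL(V)$, as in Fact~\ref{F:lie}.

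By compactness, $G$ contains a generic point of the variety $H$ over $\mathbb{F}_p$. Such a point generates a Zariski dense subgroup of a maximal torus $\bT$. This torus is defined over $K$, hence split. By Lemma~\ref{L:torus}, there is a field $k=K^q$ such that $G$ contains the group $\bT_k$ generated by the $\lambda(k^\times)$, where $\lambda$ ranges over the cocharacters of $\bT$.

Finitely many $G$-conjugates of $\bT$ generate $H$. So $\bT_k$ and finitely many elements of $G$ generate a Zariski dense subgroup $\Gamma_0$. Let $\Gamma$ range over the groups generated by $\Gamma_0$ and finitely many elements of $G$.

The $k$-algebra $k[\Gamma]\subseteq\End(V)$ is finite dimensional: in a basis of eigenvectors of $\bT$, all the generators of $\Gamma$ have their coefficients in one finite extension of $k$. By Burnside's theorem, $k[\Gamma]$ spans $\End(V)$ over $\Kb$. So it is a prime algebra, hence a simple one, and its center $E_\Gamma$ consists of scalars. The field $E_\Gamma$ is finite over $k$, hence separably closed. It follows that $k[\Gamma]\cong\mathrm{Mat}_n(E_\Gamma)$, where $n=\dim V$.

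Choose a basis of $V$ in which $k[\Gamma_0]=\mathrm{Mat}_n(E_{\Gamma_0})$. Every $k[\Gamma]$ contains the matrix units, so it is equal to $\mathrm{Mat}_n(E_\Gamma)$. In this basis, $H$ and $\bT$ are defined over $E_{\Gamma_0}$, being the Zariski closures of $\Gamma_0$ and $\bT_k$. They are split, and $\pi:\tH\to H$ is defined over $E_{\Gamma_0}$ as well. From now on, rational points refer to these structures.

\begin{claim}
Let $E:=E_\Gamma$. Then $\pi(\tH(E))\leq\Gamma\leq H(E)$.
\end{claim}

\begin{proof}
The second inclusion is clear. Let $\Lambda$ be the set of $\Gamma$-conjugates of the cocharacters of the torus $\pi^{-1}(\bT)$. Every $\lambda\in\Lambda$ is defined over $E$, and $\pi\lambda(k^\times)\leq\Gamma$. Let $\fa\subseteq\fh(E)$ be the $k$-span of the tangent vectors $d\lambda(1)$, for $\lambda\in\Lambda$. It is stable under $\Gamma$ and is not central. The quotient of $\fh(E)$ by its center is a $k[\Gamma]$-module of dimension $n$ over $E$, so it is simple. Hence $\fa$ maps onto this quotient.

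For $\lambda\in\Lambda$, the $k$-space $\fa$ is stable under $\lambda(k^\times)$. As $k$ is infinite, $\fa$ is the sum of its intersections with the weight spaces of $\lambda$, so it is stable under $\mathrm{ad}(d\lambda(1))$. Therefore
\[\fa\supseteq[\fa,\fa]=[\fh(E),\fh(E)]=\fh(E).\]

Choose $\lambda_1,\ldots,\lambda_s\in\Lambda$ such that the $d\lambda_i(1)$ form a basis of $\fh(E)$ over $k$. The Weil restriction $J$ of $\tH$ from $E$ to $k$ is smooth and connected, with Lie algebra $\fh(E)$, see \cite[Appendix A]{CGP}. The $k$-morphism $\mathbb{G}_m^s\to J$ given by $(t_i)_i\mapsto\prod\lambda_i(t_i)$ is \'etale at the identity. Since $k$ is separably closed, the image of the $k$-points contains $U(k)$ for some dense open $U\subseteq J$, and $U(k)U(k)=J(k)=\tH(E)$. So $\tH(E)$ is generated by the $\lambda_i(k^\times)$.
\end{proof}

Let $L$ be the directed union of the fields $E_\Gamma$. By the claim, $\pi(\tH(L))\leq G\leq H(L)$. Let $u:\mathbb{G}_a\to\tH$ parametrize a root subgroup over $E_{\Gamma_0}$. As $\pi u$ is a closed immersion, $L=\{x:\pi u(x)\in G\}$. So $L$ is a definable subfield of some $K^{1/q'}$. The group $\pi(\tH(L))$ is then definable. It is normal in $H(L)$, so it is equal to $G$. By Proposition~\ref{P:subfield}, a power of the Frobenius maps $L$ onto a finite extension of $K$.
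\end{proof}

Two points are left unsettled. The first one is the difference between Theorem~\ref{T:scf} and Corollary~\ref{C:dcf}. The kernel cannot be avoided in $\DCF$ either. Indeed, if $(x,y)$ is free, comparing $x$ with $x+y^{p^2}$ shows that $R(M,x+K^{p^2})\subseteq M(\partial x,\partial^2x,\ldots)$. So every definable morphism from $K/K^{p^2}$ to an algebraic group kills $K^p/K^{p^2}$.

\begin{question}
Can the kernel in Corollary~\ref{C:dcf} be chosen abelian?
\end{question}

The second one concerns small characteristics, where Fact~\ref{F:lie} fails and Tits' groups of mixed type have to be taken into account.

\begin{question}
Which simple groups are interpretable in $\SCF$ and in $\DCF$ when $p$ is $2$ or $3$?
\end{question}

\end{document}
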